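\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[A $C^0$-stable characterization of the null energy condition]{A characterization of the null energy condition that is stable under uniform convergence}
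\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} 53C50, 83C75, 49Q22. Keywords: null energy condition, entropy convexity, light cones, $C^0$ convergence.}

\begin{document}
\begin{abstract}
Ketterer characterized the null energy condition by the convexity of a R\'enyi entropy along the affinely parametrized generators of null hypersurfaces. We add a third equivalent condition, an averaged inequality for cross-sections of light cones. It involves no affine parameter and no derivative of the metric or the weight. It is defined for all continuous weighted space-times, and it is closed under locally uniform convergence. It follows that the null energy condition, its Bakry-Emery versions and null displacement convexity are $C^0$-closed among $C^2$ metrics with continuous weights. Earlier results required $C^1$ convergence of the metrics or a uniform lower bound on the timelike Ricci curvature.
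\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A space-time $(M^{n+1},g)$ satisfies the null energy condition if $\ric(v,v)\geq0$ for all null vectors $v$. This is the curvature hypothesis of the Penrose singularity theorem and of Hawking's area theorem. Ketterer \cite{Ket} proved that it is equivalent to the convexity of the $(n-1)$-R\'enyi entropy of measures that move along the generators of a null hypersurface. He proved the same for the Bakry-Emery $N$-null energy condition and the $N$-R\'enyi entropy.

One purpose of such a characterization is to obtain a condition that makes sense for rough metrics and passes to limits. In null directions the affine parameter is an obstacle. Convexity refers to this parameter, which is defined by the Christoffel symbols. Unlike proper time, it is not a length that could be read off from the metric. See \cite{BGG} for a discussion of affine parameters in low regularity.

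The closest earlier results are the following.
\begin{itemize}
\item Cavalletti, Manini and Mondino \cite{CMM1} characterized the null energy condition with diffuse measures on null hypersurfaces and showed that it suffices to test light cones. They proved stability under $C^1_{loc}$ convergence of $C^2$ metrics and $C^0_{loc}$ convergence of continuous weights \cite[Theorem 9.1]{CMM1}. Their proof uses the convergence of geodesics.
\item The same authors \cite{CMM2,CMM3} developed a nonsmooth theory of null hypersurfaces that are equipped with a measure and with a gauge, which replaces the affine parameter. Their condition is stable when these triples converge. The gauge and the measure are additional data.
\item McCann \cite{McC} characterized the null energy condition by variable timelike Ricci bounds. He showed that this formulation is unstable under pointed measured convergence.
\item Mondino, Ryborz and S\"amann \cite{MRS} proved that a \emph{uniform timelike} lower Ricci bound passes to locally uniform limits of uniformly globally hyperbolic metrics; see also \cite{Ket2}. The null energy condition does not provide such a bound (Example \ref{ex}).
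\end{itemize}
In this article we give a characterization that is closed under uniform convergence of the metric and the weight, with no further assumption.

\subsection{Statement of main result}
Throughout, $n\geq2$, $d:=n-1$ and $N\in(d,\infty)$. The new condition is the \emph{light-cone inequality}
\begin{equation}\label{LC}
\int_D\left(\frac{\cA(q)}{|\Sp^d|}\right)^{\frac nd}d\vol_D(q)\ \leq\ \int_Z\fint_{\Sp_z}W^{-d}\,d\omega\,d\vol_g(z).
\end{equation}
Here $Z$ is a coordinate cylinder, $D\subset Z$ is a spacelike hypersurface, $\Sp_z$ is the sphere of null directions at $z$, and $W$ is a test function on tangent vectors. The number $\cA(q)$ is a weighted area of the cross-section in which the light cone of $q$ meets the top of $Z$. Its weight is a transport cost built from $W$, $V$ and $N$. The details are in Definition \ref{def:LC}, where the condition is named $\mathsf{LC}(N)$. It only requires $g$ and $V$ to be continuous.

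\begin{theorem}\label{main1}
Let $(M^{n+1},g,e^{-V})$ be a weighted space-time with $g\in C^2$ and $V\in C^0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The Bakry-Emery $N$-null energy condition holds.
\item[(ii)] Every null displacement interpolation $(\mu_s)_{s\in[0,1]}$ satisfies
\[S_N(\mu_s|\m_\cH)\leq(1-s)S_N(\mu_0|\m_\cH)+sS_N(\mu_1|\m_\cH).\]
\item[(iii)] The light-cone inequality $\mathsf{LC}(N)$ holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $(M,g_k,e^{-V_k})$ and $(M,g,e^{-V})$ be weighted space-times with continuous metrics and weights. Assume $g_k\to g$ and $V_k\to V$ locally uniformly. If every $(M,g_k,e^{-V_k})$ satisfies $\mathsf{LC}(N)$, then so does $(M,g,e^{-V})$.
\end{theorem}

Together the two theorems show that, in both implications of Ketterer's theorem, the hypothesis is only needed along a uniformly approximating sequence.

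\begin{corollary}\label{main3}
Let $g_k,g\in C^2$ and $V_k,V\in C^0$, with $g_k\to g$ and $V_k\to V$ locally uniformly. If every $(M,g_k,e^{-V_k})$ satisfies {\rm(i)} or {\rm(ii)}, then $(M,g,e^{-V})$ satisfies {\rm(i)} and {\rm(ii)}. In particular, the null energy condition is $C^0_{loc}$-closed among $C^2$ Lorentzian metrics.
\end{corollary}

This replaces $C^1$ by $C^0$ in the stability theorem of \cite{CMM1}. No causality assumption is made. The corollary is an analogue for null Ricci curvature of Gromov's theorem \cite{Gro} that lower scalar curvature bounds are $C^0$-closed.

For $V=0$, condition (i) is the null energy condition, and neither (i) nor (iii) depends on $N$. The endpoint $N=n-1$ of \cite{Ket} is obtained by imposing the conditions for all $N>n-1$, so it is covered as well.

The equivalence of (i) and (ii) is Ketterer's theorem when $g$ and $V$ are smooth. Its extension to our regularity is routine (compare \cite{CMM1}) and is included for completeness. The new results are the equivalence with (iii), Theorem \ref{main2} and Corollary \ref{main3}.

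The idea is as follows. Under the null energy condition, the area element of a light cone at affine distance $\ell$ from the vertex is at most $\ell^{n-1}$ \cite{Vis,CCM,Gra}. We do not try to control $\ell$ along a single ray. Instead we let the vertex vary. The null geodesic flow preserves the Liouville measure, and this bounds a weighted average of $\ell^n$ by a space-time volume. The combination of a Jacobian estimate, Santal\'o's formula and H\"older's inequality is familiar in Riemannian geometry, for instance from the work of Croke \cite{Cro}. We borrow the word gauge from \cite{CMM2}, but we minimize over all gauges and do not prescribe one.

Section 2 collects definitions and standard facts. In Section 3 we define the light-cone inequality and prove the two theorems. Section 4 contains applications, including one to $C^1$ metrics.

\section{Preliminaries}

\subsection{Lorentzian manifolds}
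A weighted space-time consists of a smooth connected manifold $M^{n+1}$, a continuous time-oriented metric $g=\langle\cdot,\cdot\rangle$ of signature $(-,+,\dots,+)$, and a function $V\in C^0(M)$. Causal and null vectors are nonzero. Causal curves are Lipschitz and future-directed. Convergence $g_k\to g$ includes the time orientation: a future timelike vector of $g$ is future-directed for $g_k$ when $k$ is large.

For $g\in C^2$ the geodesic flow is $C^1$, and the following facts hold; see \cite[Section 4.5]{HE} and \cite{Min}.
\begin{enumerate}
\item[(C1)] A causal curve from $q$ to a point $p\notin I^+(q)$ is, up to parametrization, a null geodesic without points conjugate to $q$ before $p$.
\item[(C2)] Every point has arbitrarily small convex neighbourhoods $O$. For $q\in O$ the map $\exp_q$ is a $C^1$ diffeomorphism from a star-shaped open set onto $O$. A point $p\neq q$ can be reached from $q$ by a timelike (causal) curve in $O$ if and only if $\exp_q^{-1}(p)$ is future timelike (causal).
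\end{enumerate}

For a future unit timelike vector $\nu\in T_zM$ let
\[\Sp(\nu)=\{v\in T_zM:\ \langle v,v\rangle=0,\ \langle v,\nu\rangle=-1\}.\]
With the metric induced by $g_z$ this is a round unit $d$-sphere. We denote its measure by $\omega$, its total mass by $|\Sp^d|$, and averages by $\fint$. The map $\Sp(\nu_0)\to\Sp(\nu)$, $v\mapsto v/|\langle v,\nu\rangle|$, multiplies lengths by $|\langle v,\nu\rangle|^{-1}$, because $v$ is orthogonal to the tangent space of the null cone. Hence
\begin{equation}\label{aberration}
\fint_{\Sp(\nu)}F\,d\omega=\fint_{\Sp(\nu_0)}F\Big(\frac{v}{|\langle v,\nu\rangle|}\Big)\,|\langle v,\nu\rangle|^{-d}\,d\omega(v).
\end{equation}
If $F$ is homogeneous of degree $-d$, this average does not depend on $\nu$, and we write it as $\fint_{\Sp_z}F\,d\omega$.

\subsection{Bakry-Emery Ricci curvature}
For the rest of this section let $g\in C^2$.

\begin{definition}
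The \emph{Bakry-Emery $N$-null energy condition} holds if, for every affinely parametrized null geodesic $\gamma$, the function $f=V\circ\gamma$ is locally Lipschitz and
\begin{equation}\label{BE}
f''+\ric(\gamma',\gamma')\geq\frac{(f')^2}{N-d}
\end{equation}
in the sense of distributions.
\end{definition}

Equivalently, $f$ is locally semiconvex and \eqref{BE} holds almost everywhere. Recall that a semiconvex function has a second order Taylor expansion at almost every point. For $V\in C^2$ the condition reads $(N-n+1)(\ric+\nabla^2V)(v,v)\geq\langle\nabla V,v\rangle^2$ for all null $v$, as in \cite{Ket}.

Along a null geodesic $\gamma$ we identify the spaces $\gamma'^\perp/\R\gamma'$ with $\R^d$ by a parallel orthonormal frame. The Jacobi equation becomes $A''+RA=0$, where $R$ is continuous and symmetric and $\tr R=\ric(\gamma',\gamma')$. Where a matrix solution $A$ is invertible, $U=A'A^{-1}$ and $\theta=\tr U=(\log|\det A|)'$ satisfy
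\begin{equation}\label{ray}
\theta'+\tr U^2+\ric(\gamma',\gamma')=0.
\end{equation}
If $U$ is symmetric, then $\tr U^2\geq\theta^2/d$. For a null geodesic $\gamma:[0,1]\to M$ we set
\[\cJ(\gamma)=\det A(1),\qquad\text{where } A(0)=0,\ A'(0)=\id.\]

\subsection{Null hypersurfaces and relative entropy}\label{sec:null}
Let $\cH$ be a $C^2$ null hypersurface and $S\subset\cH$ a spacelike $C^1$ submanifold of dimension $d$. Let $K$ be a $C^1$ future null vector field along $S$ that is tangent to $\cH$. Assume that for every $s\in[0,1]$ the map $T_s(x)=\exp_x(sK(x))$ embeds $S$ as a spacelike submanifold of $\cH$. On each $T_s(S)$ let $\vol_\cH$ be the induced volume and $\m_\cH=e^{-V}\vol_\cH$.

If $\mu_0$ is an $\m_\cH$-absolutely continuous probability measure on $S$, then $\mu_s=(T_s)_\#\mu_0=\rho_s\m_\cH$ is called a \emph{null displacement interpolation}. Its R\'enyi entropy is
\[S_N(\mu_s|\m_\cH)=-\int\rho_s^{1-\frac1N}\,d\m_\cH.\]
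In \cite[Section 3.1]{Ket} the interpolations between acausal, null connected measures are shown to have this form. We take the form as the definition, so that no global causality condition enters.

\section{Proof of the main results}

\subsection{The light-cone inequality}
In this subsection and the next, $g$ and $V$ are only continuous. We write $B_r\subset\R^n$ for the open ball of radius $r$ about $0$.

\begin{definition}
A \emph{test configuration} is a triple $(Z,D,W)$ with the following properties.
\begin{enumerate}
\item $Z=[0,1]\times\overline B_4$ in a smooth chart $(t,x)$ of $M$. On $Z$ the field $\partial_t$ is future timelike, and $|dx(v)|<2\,dt(v)$ for all future causal vectors $v$.
\item $D\subset(0,1)\times B_1$ is a smooth, compact, spacelike hypersurface with boundary. It is acausal in $Z$ for all metrics in some uniform neighbourhood of $g|_Z$.
\item $W:TM|_Z\to\R$ is continuous, concave and positively $1$-homogeneous on each fibre, and positive on future causal vectors. We call such a function a \emph{clock}.
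\end{enumerate}
\end{definition}

For example, $dt$ is a clock. By compactness, a test configuration for $g$ is also one for every metric that is uniformly close to $g$ on $Z$.

The top $\Sigma=\{1\}\times B_4$ is spacelike. We write $\area$ for the $d$-dimensional Hausdorff measure of $g|_\Sigma$. Causal curves in $Z$ that start in $(0,1)\times B_1$ stay in $(0,1]\times B_3$. For $q\in D$ let $I(q)\subset\Sigma$ be the set of points reached from $q$ by a $C^1$ timelike curve in $Z$. It is open and not empty.

A \emph{gauge} is an absolutely continuous, nondecreasing, surjective function $\tau:[0,1]\to[0,1]$. For $f\in C^0([0,1])$ and $\kappa\geq0$ we set
\[\Phi_\kappa(f,\tau)=2\int_0^1f\,d\tau-f(0)-f(1)+\kappa\Big(\int_0^1(2\tau-1)f\,d\tau\Big)^2,\]
where $d\tau=\tau'(s)\,ds$. This expression does not change if a constant is added to $f$. We put $\kappa_N=6/(N-d)$.

A causal curve $\gamma:[0,1]\to Z$ from $q\in D$ to $p\in\Sigma$ is \emph{admissible} if $t\circ\gamma$ is affine. We define
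\[\cE(\gamma,\tau)=\int_0^1\frac{\tau'(s)^n}{W(\gamma'(s))^{d}}\,ds,\qquad
c(q,p)=\inf_{\gamma,\tau}\ e^{\Phi_{\kappa_N}(V\circ\gamma,\tau)}\,\cE(\gamma,\tau)^{\frac dn}.\]
The infimum is over all gauges and all admissible curves from $q$ to $p$, and $\inf\emptyset=\infty$. Since $n=d+1$, both $\cE$ and $\Phi_\kappa$ are invariant under a simultaneous increasing bi-Lipschitz reparametrization of $\gamma$ and $\tau$.

\begin{definition}\label{def:LC}
For $q\in D$ let
\[\cA(q)=\inf_E\int_{\partial^*E}c(q,\cdot)\,d\area.\]
The infimum is over all sets $E$ of finite perimeter with $I(q)\subset E\subset\{1\}\times B_3$, and $\partial^*E$ is the reduced boundary. We say that $(M,g,e^{-V})$ satisfies $\mathsf{LC}(N)$ if \eqref{LC} holds for every test configuration.
\end{definition}

The function $\cA$ is lower semicontinuous, hence measurable, by Lemma \ref{lem:lsc} below.

\begin{remark}
For $V=0$, H\"older's inequality gives
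\[c(q,p)=\Big(\sup_\gamma\int_0^1 W(\gamma')\,ds\Big)^{-d^2/n}.\]
If $g\in C^2$ and $Z$ is small, we will see that $\cA(q)$ is the integral of $c(q,\cdot)$ over the cross-section $\partial I(q)$ of the light cone. By Jensen's inequality, $-\cA(q)^{1/d}$ is then the least $(n-1)$-R\'enyi entropy, relative to $c(q,\cdot)\area$, of a probability measure on this cross-section. So \eqref{LC} bounds this entropy in $L^n(D)$. The infimum over $E$ is there because, for continuous metrics, the causal future may be larger than the closure of the chronological future \cite{CG}.
\end{remark}

\subsection{Stability}

\begin{lemma}\label{lem:lsc}
Let $(Z,D,W)$ be a test configuration for $g$. Let $g_k\to g$ and $V_k\to V$ uniformly on $Z$, and let $q_k\to q$ in $D$. Denote by $c_k$, $I_k$, $\cA_k$ the objects defined by $(g_k,V_k)$. Then
\begin{enumerate}
\item $c(q,p)\leq\liminf c_k(q_k,p_k)$ whenever $p_k\to p$ in $\Sigma$;
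\item $\cA(q)\leq\liminf\cA_k(q_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Let $k$ be large. The $g_k$-admissible curves $\gamma$ are uniformly Lipschitz, and $(t\circ\gamma)'\geq1-\max_Dt>0$. By compactness there are constants $0<a<b$, independent of $k$ and $\gamma$, with $a\leq W(\gamma')\leq b$ almost everywhere. The numbers $\Phi_{\kappa_N}(V_k\circ\gamma,\tau)$ are uniformly bounded. Since $\int(\tau')^n\geq1$, there is $c_0>0$ with $c_k\geq c_0$ and $c\geq c_0$.

{\bf 2.} Let $\gamma_k$ be $g_k$-admissible curves from $q_k$ to $p_k$. Along a subsequence, $\gamma_k\to\gamma$ uniformly and $\gamma_k'\to\gamma'$ weakly$^*$ in the chart. Let $F:TM|_Z\to\R$ be continuous and concave on the fibres. Then
\begin{equation}\label{mazur}
\text{every weak$^*$ limit of $F(\gamma_k')$ is at most $F(\gamma')$ almost everywhere.}
\end{equation}
Indeed, by uniform continuity we may replace the base point $\gamma_k(s)$ by $\gamma(s)$, and then Mazur's lemma and concavity apply.

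Let $\nu$ be a continuous future unit timelike field for $g$, and take
\[F(v)=-\langle v,\nu\rangle-\big|v+\langle v,\nu\rangle\nu\big|_g.\]
A nonzero vector is future causal for $g$ if and only if $F(v)\geq0$. We have $F(\gamma_k')\geq-o(1)$. So $\gamma$ is a $g$-admissible curve from $q$ to $p$.

{\bf 3.} To prove (1), we may assume that $c_k(q_k,p_k)$ has a finite limit. Choose pairs $(\gamma_k,\tau_k)$ that realize $c_k(q_k,p_k)$ up to $1/k$. By Step 1, $\tau_k'$ is bounded in $L^n$. Pass to a subsequence such that $\gamma_k\to\gamma$ as in Step 2, $\tau_k\to\tau$ uniformly, $\tau_k'\to\tau'$ weakly in $L^n$, and $W(\gamma_k')\to w$ weakly$^*$. Then $\tau$ is a gauge and
\[\Phi_{\kappa_N}(V_k\circ\gamma_k,\tau_k)\to\Phi_{\kappa_N}(V\circ\gamma,\tau).\]
The function $(\rho,w)\mapsto\rho^nw^{-d}=w(\rho/w)^n$ is convex on $[0,\infty)\times[a,b]$, and $w\leq W(\gamma')$ by \eqref{mazur}. Hence
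\[\liminf\cE(\gamma_k,\tau_k)\geq\int_0^1(\tau')^nw^{-d}\,ds\geq\cE(\gamma,\tau).\]
This proves (1). For constant sequences it shows that $c$ is lower semicontinuous.

{\bf 4.} To prove (2), we may assume that $\cA_k(q_k)$ has a finite limit. Choose sets $E_k$ that realize $\cA_k(q_k)$ up to $1/k$. Their perimeters are bounded because $c_k\geq c_0$. So a subsequence converges in $L^1$ to a set $E\subset\{1\}\times B_3$ of finite perimeter \cite[Theorem 3.39]{AFP}.

Let $p\in I(q)$, and let $\gamma$ be an admissible $C^1$ timelike curve from $q$ to $p$. For large $k$ the curve $\gamma(s)+(1-s)(q_k-q)$ lies in $Z$ and is $g_k$-timelike. Hence $p\in I_k(q_k)\subset E_k$ for large $k$. After changing $E$ by a null set we therefore have $I(q)\subset E$.

Let $h\geq0$ be continuous with $h<c(q,\cdot)$ on $\{1\}\times\overline B_3$. By (1) and compactness, $h\leq c_k(q_k,\cdot)$ on this set for large $k$. Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} and the uniform convergence of $g_k$ give
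\[\int_{\partial^*E}h\,d\area\leq\liminf\int_{\partial^*E_k}h\,d\area\leq\lim\cA_k(q_k).\]
Since $c(q,\cdot)$ is positive and lower semicontinuous, it is an increasing limit of such functions $h$. Monotone convergence proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a test configuration for $g$. For large $k$ it is one for $g_k$, so \eqref{LC} holds for $(g_k,V_k)$. The volume densities of $Z$ and $D$ converge uniformly. So do orthonormal frames obtained from the coordinate frame by the Gram-Schmidt process, and these frames parametrize the spheres of null directions. Hence the right-hand sides of \eqref{LC} converge to the right-hand side for $g$. On the left-hand side we apply Lemma \ref{lem:lsc}(2) and Fatou's lemma.
\end{proof}

\subsection{The null energy condition implies the light-cone inequality}\label{sec:forward}
From now on $g\in C^2$. Fix a test configuration, and let $\cN$ be the set of future null vectors over $Z$.

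For $v\in\cN$ with base point in $(0,1)\times B_1$, let $\gamma_v(\lambda)=\exp(\lambda v)$. As long as $\gamma_v$ is in $Z$, the geodesic equation and $|dx(\gamma_v')|<2\,dt(\gamma_v')$ give
\begin{equation}\label{speed}
\Big|\frac{d}{dt}\log dt(\gamma_v')\Big|\leq C,
\end{equation}
where $C$ depends only on a bound for the Christoffel symbols on $Z$. So $\gamma_v$ reaches $\Sigma$, transversally, at a finite parameter $\ell(v)$, and $\ell$ is $C^1$. The geodesic
\[\tilde\gamma_v(s)=\gamma_v(s\,\ell(v)),\qquad s\in[0,1],\]
depends only on the direction of $v$.

For $q\in D$ let $\Sp^D_q=\Sp(\nu_D(q))$, where $\nu_D$ is the future unit normal of $D$. Consider the $C^1$ map
\[P_q:\Sp^D_q\to\Sigma,\qquad P_q(v)=\gamma_v(\ell(v)).\]
Its differential sends $e\in T_v\Sp^D_q$ to $Y(\ell)+d\ell(e)\gamma_v'(\ell)$. Here $Y\perp\gamma_v'$ is the Jacobi field with $Y(0)=0$ and $Y'(0)=e$. The second summand does not affect scalar products. Hence the Jacobian of $P_q$ with respect to $\omega$ and $\area$ is
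\begin{equation}\label{jac}
\ell(v)^d\,|\cJ(\tilde\gamma_v)|.
\end{equation}

Let $\Omega\subset\cN$ be the closed set of all positive multiples of the vectors $\gamma_v'(\lambda)$, where $q\in D$, $v\in\Sp^D_q$ and $0\leq\lambda\leq\ell(v)$. The next lemma is a null version of Santal\'o's formula.

\begin{lemma}\label{lem:santalo}
Let $F:\cN\to[0,\infty)$ be Borel and homogeneous of degree $-d$. Then
\[\int_D\fint_{\Sp^D_q}\int_0^{\ell(v)}F(\gamma_v'(\lambda))\,d\lambda\,d\omega(v)\,d\vol_D(q)=\int_Z\fint_{\Sp_z}1_\Omega F\,d\omega\,d\vol_g(z).\]
\end{lemma}

\begin{proof}
Let $X$ be a spacelike hypersurface with future unit normal $\nu$. The map $u\mapsto\langle u,\cdot\rangle|_{TX}$ identifies the future null vectors over $X$ with $T^*X\setminus0$. Under this identification the canonical symplectic form of $T^*M$ restricts to that of $T^*X$. The covector of $u$ has norm $e(u)=-\langle u,\nu\rangle$. In polar coordinates the Liouville measure of $T^*X$ is $e^{n-1}\,de\,d\omega\,d\vol_X$.

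For $r\in(0,1)$ let $\Sigma_r=\{r\}\times B_4$ and $D_r=D\cap\{t<r\}$. Following null geodesics gives a $C^1$ map $T^*D_r\setminus0\to T^*\Sigma_r\setminus0$ that commutes with dilations. It is injective because $D$ is acausal in $Z$. It is symplectic because it is the transition map between two transversals of the geodesic flow in the zero level of its Hamiltonian. So it preserves the Liouville measure. Its image is the part of $\Omega$ over $\Sigma_r\setminus D$, and $D\cap\Sigma_r$ is a null set of $\Sigma_r$ for almost every $r$.

From now on let $\nu$ and $e$ refer to $\Sigma_r$, and let $G\geq0$ be homogeneous of degree $0$. We integrate $G\,1_{\{e<1\}}$ over the image, change variables, and carry out the radial integrations. Both give a factor $1/n$. For almost every $r$ we obtain
\[\int_{\Sigma_r}\fint_{\Sp(\nu)}1_\Omega G\,d\omega\,d\vol_{\Sigma_r}=\int_{D_r}\fint_{\Sp^D_q}(Ge^{-n})\big(\gamma_v'(\lambda_v(r))\big)\,d\omega\,d\vol_D,\]
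where $\lambda_v(r)$ is the parameter at which $\gamma_v$ meets $\Sigma_r$.

Let $\alpha=|\langle\nabla t,\nabla t\rangle|^{-1/2}$ be the lapse. Then $e=\alpha\,dt$ on $\cN$, and $d\vol_g=\alpha\,d\vol_{\Sigma_r}dr$. Choose $G=\alpha e^dF$. The integrand on the right becomes $F(\gamma_v'(\lambda_v(r)))\,\lambda_v'(r)$. Integration over $r$ proves the formula.
\end{proof}

The following estimate is a form of the light-cone comparison of \cite{Vis,CCM,Gra}.

\begin{lemma}\label{lem:jac}
Let $\gamma:[0,1]\to M$ be a null geodesic without points conjugate to $\gamma(0)$ in $(0,1)$. Then
\begin{equation}\label{vv}
0\leq\cJ(\gamma)\leq\exp\Big(-\int_0^1s(1-s)\ric(\gamma',\gamma')\,ds\Big).
\end{equation}
If the Bakry-Emery $N$-null energy condition holds, then
\[\cJ(\gamma)\,e^{\Phi_{\kappa_N}(V\circ\gamma,\id)}\leq1.\]
\end{lemma}

\begin{proof}
We have $\det A>0$ on $(0,1)$, and we may assume $\det A(1)>0$. The matrix $U$ is symmetric because $A(0)=0$. Set
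\[u=\theta-\frac ds=\big(\log(s^{-d}\det A)\big)'.\]
Then $u=O(s)$ as $s\downarrow0$. By \eqref{ray} we have $u'\leq-2u/s-\ric(\gamma',\gamma')$, that is, $(s^2u)'\leq-s^2\ric(\gamma',\gamma')$. Therefore
\[\log\cJ(\gamma)=\int_0^1u\,ds\leq-\int_0^1\frac1{s^2}\int_0^sr^2\ric(\gamma'(r),\gamma'(r))\,dr\,ds,\]
and Fubini's theorem gives \eqref{vv}.

Now let $f=V\circ\gamma$ and $\psi(s)=s(1-s)$. Under \eqref{BE}, $f''$ is a measure on a neighbourhood of $[0,1]$. Integration by parts and the Cauchy-Schwarz inequality, with $\int_0^1\psi=1/6$, give
\[\int_0^1\psi f''=f(0)+f(1)-2\int_0^1f,\]
\[\int_0^1\psi(f')^2\geq6\Big(\int_0^1\psi f'\Big)^2=6\Big(\int_0^1(2s-1)f\Big)^2.\]
So \eqref{BE} implies $\int_0^1\psi\ric(\gamma',\gamma')\geq\Phi_{\kappa_N}(f,\id)$.
\end{proof}

\begin{theorem}\label{forward}
In Theorem \ref{main1}, {\rm(i)} implies {\rm(iii)}.
\end{theorem}

\begin{proof}
Fix $q\in D$. Let $G_q\subset\Sp^D_q$ be the Borel set of all $v$ such that $\tilde\gamma_v$ has no point conjugate to $q$ in $(0,1)$.

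Let $p\in\partial I(q)$. By Step 2 in the proof of Lemma \ref{lem:lsc}, there is a causal curve in $Z$ from $q$ to $p$. Since $I(q)$ is open, $p\notin I(q)$. We apply (C1) in the space-time $(0,1+\varepsilon)\times B_4$, where $\varepsilon$ is so small that $t$ still increases along causal curves. This shows $\partial I(q)\subset P_q(G_q)$. In particular $\partial I(q)$ has finite area, so $I(q)$ has finite perimeter \cite[Proposition 3.62]{AFP}. It is thus a competitor for $\cA(q)$.

Set $a(v)=\int_0^{\ell(v)}W(\gamma_v')^{-d}\,d\lambda$. By homogeneity, $\cE(\tilde\gamma_v,\id)=\ell(v)^{-n}a(v)$. After reparametrization, the pair $(\tilde\gamma_v,\id)$ is a competitor for $c(q,P_q(v))$. For $v\in G_q$, Lemma \ref{lem:jac} therefore gives
\[c(q,P_q(v))\,\ell(v)^d\,\cJ(\tilde\gamma_v)\leq a(v)^{\frac dn}.\]
By the area formula, \eqref{jac} and Jensen's inequality,
\[\frac{\cA(q)}{|\Sp^d|}\leq\fint_{\Sp^D_q}a^{\frac dn}\,d\omega\leq\Big(\fint_{\Sp^D_q}a\,d\omega\Big)^{\frac dn}.\]
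We raise this to the power $n/d$ and integrate over $D$. Lemma \ref{lem:santalo} with $F=W^{-d}$ gives \eqref{LC}.
\end{proof}

\subsection{The light-cone inequality implies the null energy condition}
We need two lemmas. The first says that concavity is essentially no restriction on the values of a clock at null vectors.

\begin{lemma}\label{lem:clock}
Let $w:\cN\to(0,\infty)$ be continuous and $1$-homogeneous, and let $\varepsilon>0$. There is a clock $W$ with $w\leq W\leq(1+\varepsilon)w$ on $\cN$.
\end{lemma}

\begin{proof}
The set $\cN_1=\cN\cap\{dt=1\}$ is compact. Every $v_0\in\cN_1$ is a value of a continuous section $X$ of $\cN_1$ over $Z$. Indeed, take $X=\partial_t+\beta\xi$, where $\xi$ is the spatial part of $v_0$ and $\beta$ is the unique positive function that makes $X$ null. For $L>0$ consider the continuous one-form
\[\eta=(1+\tfrac\varepsilon2)\,w(X)\,dt-L\langle X,\cdot\rangle.\]
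On $\cN_1$ the function $-\langle X,\cdot\rangle$ is nonnegative. It vanishes only on the image of $X$, and there the first term exceeds $w$. So $\eta>w$ on $\cN_1$ for large $L$. Moreover, $\eta<(1+\varepsilon)w$ on a neighbourhood of $v_0$.

Finitely many of these neighbourhoods cover $\cN_1$. Let $W$ be the minimum of the corresponding forms. It is positive on future causal vectors, since these are sums of future null vectors.
\end{proof}

The second lemma will allow us to choose a clock for which the affine parameter is an almost optimal gauge.

\begin{lemma}\label{lem:gauge}
Let $f\in C^0([0,1])$ with $\delta=\osc f\leq\frac1{16}$, and set $b=1-\frac2d\big(f-\int_0^1f\big)$. For every gauge $\tau$ and every $\kappa\geq0$,
\[\Phi_\kappa(f,\tau)+\frac dn\log\int_0^1(\tau')^n\,b\,ds\ \geq\ \Phi_\kappa(f,\id)-144\kappa^2\delta^4.\]
\end{lemma}

\begin{proof}
We may assume $\int f=0$. Then $|f|\leq\delta$, $b\geq\frac12$ and $\int b=1$. Put $\rho=\tau'$ and
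\[r=\int|\rho-1|\leq2,\qquad \xi=\int(\rho-1)b=-\frac2d\int(\rho-1)f=-\frac2d\int f\,d\tau.\]
Then $|\xi|\leq2\delta r\leq r/8$. So $u=2\xi+r^2/8$ satisfies $|u|\leq r/2\leq1$, and
\[e^u\leq1+u+u^2\leq1+2\xi+\frac{r^2}2\leq1+2\xi+\int(\rho-1)^2b=\int\rho^2b.\]
Since $n\geq2$ and $b\,ds$ is a probability measure,
\[\frac dn\log\int\rho^nb\geq\frac d2\log\int\rho^2b\geq\frac d2\,u\geq-2\int f\,d\tau+\frac{r^2}{16}.\]
Next let $\Lambda(\tau)=\int(2\tau-1)f\,d\tau$. We have $|\Lambda(\tau)|,|\Lambda(\id)|\leq\delta$. From $|\tau(s)-s|\leq r$ we get $|(2\tau-1)\rho-(2s-1)|\leq|\rho-1|+2r$. Hence $|\Lambda(\tau)-\Lambda(\id)|\leq3\delta r$, and $\Lambda(\tau)^2\geq\Lambda(\id)^2-6\delta^2r$.

The left-hand side of the claim is therefore at least $\Phi_\kappa(f,\id)+r^2/16-6\kappa\delta^2r$. Minimizing over $r\in\R$ finishes the proof.
\end{proof}

\begin{theorem}\label{backward}
In Theorem \ref{main1}, {\rm(iii)} implies {\rm(i)}.
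\end{theorem}

\begin{proof}
Let $\gamma$ be a null geodesic. Since \eqref{BE} is invariant under reversal of the parameter, we may assume that $\gamma$ is future-directed. We prove \eqref{BE} near a given parameter $\lambda_0$.

Choose a chart $(t,x)$ in which $g$ is the Minkowski metric at $\gamma(\lambda_0)$ and $\partial_t$ is future-directed. Choose a convex neighbourhood $O$ of $\gamma(\lambda_0)$ in this chart such that $\osc_OV\leq\frac1{16}$, $\partial_t$ is timelike on $O$, and $|dx|<2\,dt$ on future causal vectors over $O$.

Let $\lambda_1<\lambda_2$ be close to $\lambda_0$. Translate and dilate the chart so that $q_0:=\gamma(\lambda_1)=(\frac12,0)$ and $t(\gamma(\lambda_2))=1$. If $\lambda_1,\lambda_2$ lie in a sufficiently small interval about $\lambda_0$, then $Z=[0,1]\times\overline B_4\subset O$.

Fix $\kappa\in\{0,\kappa_N\}$. For $v\in\cN$ over $(0,1)\times B_1$ set $f_v=V\circ\tilde\gamma_v$ and
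\[Q(v)=\cJ(\tilde\gamma_v)\exp\big(\Phi_\kappa(f_v,\id)-144\kappa^2(\osc f_v)^4\big).\]
The function $Q$ is continuous and $0$-homogeneous, and it is positive by (C2). In Steps 1 to 4 we show that $Q(\gamma'(\lambda_1))\leq1$.

{\bf 1.} Let $\nu\in T_{q_0}M$ be any future unit timelike vector. Let $D$ be the closed coordinate disc of radius $\varrho$ about $q_0$ in the affine hyperplane $q_0+\nu^\perp$. For small $\varrho$ it is spacelike and contained in $(0,1)\times B_1$.

Consider a curve in $Z$ that joins two points of $D$ and is causal for a metric close to $g$. Along it $t$ increases by at most $2\varrho$, so it stays within coordinate distance $7\varrho$ of $q_0$. If $\varrho$ is small and the metric is close enough to $g$, the affine function $z\mapsto-g_{q_0}(\nu,z-q_0)$ increases strictly along causal curves in this region. This function vanishes on $D$, so no such curve exists. Hence $(Z,D,W)$ is a test configuration for every clock $W$.

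{\bf 2.} We compute $\cA(q)$ for $q\in D$. Causal curves in $O$ from $q$ to $\Sigma$ stay in $Z$. By (C2), $P_q$ is a $C^1$ embedding, and the set of points of $\Sigma$ that can be reached from $q$ by causal curves is the disjoint union of $I(q)$ and $P_q(\Sp^D_q)$. Moreover $\partial I(q)\subset P_q(\Sp^D_q)$.

By the Jordan-Brouwer theorem, $I(q)$ is the bounded component of the complement of $P_q(\Sp^D_q)$ in $\{1\}\times\R^n$. At points of $\Sigma$ in the unbounded component we have $c(q,\cdot)=\infty$. A competitor $E$ with finite integral therefore has no perimeter in the unbounded component. Being bounded, $E$ meets this component in a null set. So $E=I(q)$ up to a null set, and \eqref{jac} gives
\begin{equation}\label{Aexact}
\cA(q)=\int_{\Sp^D_q}c(q,P_q(v))\,\ell(v)^d\,\cJ(\tilde\gamma_v)\,d\omega(v).
\end{equation}
By (C1) and (C2), the only admissible curve from $q$ to $P_q(v)$ is a reparametrization of $\tilde\gamma_v$.

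{\bf 3.} We choose the clock. Let $b_v=1-\frac2d\big(f_v-\int_0^1f_v\big)$. Define a $1$-homogeneous function $w>0$ on $\Omega$ by
\[w(\tilde\gamma_v'(s))^{-d}=\ell(v)^{-n}\,b_v(s),\qquad q\in D,\ v\in\Sp^D_q,\ s\in[0,1].\]
Since $D$ is acausal, the map that sends $(v,s)$ to the direction of $\tilde\gamma_v'(s)$ is a continuous injection of a compact set. So $w$ is well defined and continuous. We have $\int_0^{\ell(v)}w(\gamma_v')^{-d}\,d\lambda=\int_0^1b_v=1$. Lemma \ref{lem:santalo} gives
\begin{equation}\label{mass}
\int_Z\fint_{\Sp_z}1_\Omega\,w^{-d}\,d\omega\,d\vol_g=\vol_D(D).
\end{equation}

By Tietze's theorem we extend $w$ to a positive, continuous, $1$-homogeneous function on $\cN$. On $\cN_1=\cN\cap\{dt=1\}$ put
\[w_j=\big(1+j\operatorname{dist}(\cdot,\Omega\cap\cN_1)\big)\,w,\]
with the coordinate distance, and extend $w_j$ homogeneously. Lemma \ref{lem:clock} gives clocks $W_j$ with $w_j\leq W_j\leq(1+\frac1j)w_j$ on $\cN$. By dominated convergence and \eqref{mass}, the right-hand side of \eqref{LC} for $W_j$ tends to $\vol_D(D)$.

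On $\Omega$ we have $W_j\leq(1+\frac1j)w$. So for the clock $W_j$ and every gauge $\tau$,
\[\cE(\tilde\gamma_v,\tau)\geq(1+\tfrac1j)^{-d}\,\ell(v)^{-n}\int_0^1(\tau')^n\,b_v\,ds.\]
Since $\Phi_{\kappa_N}\geq\Phi_\kappa$, Step 2 and Lemma \ref{lem:gauge} yield
\[c(q,P_q(v))\,\ell(v)^d\,\cJ(\tilde\gamma_v)\geq(1+\tfrac1j)^{-d^2/n}\,Q(v).\]
We insert this into \eqref{Aexact} and \eqref{LC} and let $j\to\infty$. The result is
\[\int_D\Big(\fint_{\Sp^D_q}Q\,d\omega\Big)^{\frac nd}d\vol_D(q)\leq\vol_D(D).\]
The function $Q$ does not depend on $D$. Letting $\varrho\downarrow0$, we obtain
\begin{equation}\label{avg}
\fint_{\Sp(\nu)}Q\,d\omega\leq1\qquad\text{for every future unit timelike }\nu\in T_{q_0}M.
\end{equation}

{\bf 4.} We now boost the observer. Write $\gamma'(\lambda_1)$ as a positive multiple of $v_0=\nu_0+e_1$, with $\nu_0,e_1$ orthonormal and $\nu_0$ future timelike. Let $\nu_r=\cosh(r)\nu_0+\sinh(r)e_1$. By \eqref{aberration},
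\[\fint_{\Sp(\nu_r)}Q\,d\omega=\fint_{\Sp(\nu_0)}Q(v)\,\big(\cosh r-\langle v,e_1\rangle\sinh r\big)^{-d}\,d\omega(v).\]
The kernel has mean $1$, again by \eqref{aberration}. As $r\to\infty$ it tends to $0$ uniformly outside each neighbourhood of $v_0$. So the averages tend to $Q(v_0)$, and \eqref{avg} gives $Q(\gamma'(\lambda_1))\leq1$.

{\bf 5.} Let $f=V\circ\gamma$ and $h=\lambda_2-\lambda_1$. Then $\tilde\gamma_{v_0}(s)=\gamma(\lambda_1+sh)$. The Jacobi equation along this geodesic gives $A(1)=\id-\frac{h^2}6R(\lambda_1)+o(h^2)$, where $R$ is the curvature matrix of $\gamma$. The error is uniform in $\lambda_1$. Taking logarithms in $Q(v_0)\leq1$, we find
\begin{equation}\label{HH}
\begin{aligned}
f(\lambda_1)+f(\lambda_2)-\frac2h\int_{\lambda_1}^{\lambda_2}f\ \geq\ &-\frac{h^2}6\ric(\gamma'(\lambda_1),\gamma'(\lambda_1))+o(h^2)\\
&+\kappa\Big(\int_0^1(2s-1)f(\lambda_1+sh)\,ds\Big)^2\\
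&-144\kappa^2\big(\osc_{[\lambda_1,\lambda_2]}f\big)^4.
\end{aligned}
\end{equation}

First take $\kappa=0$. The right-hand side is then at least $-Ch^2$ for all $\lambda_1<\lambda_2$ near $\lambda_0$. So on each such interval the mean of $f(\lambda)+3C\lambda^2$ is at most the mean of its two boundary values. A continuous function with this property is convex. Otherwise it would lie strictly above its chord in the interior of some interval. Hence $f$ is semiconvex, and locally Lipschitz, near $\lambda_0$.

Now take $\kappa=\kappa_N$. The last term in \eqref{HH} is $O(h^4)$. Let $\lambda_1$ be a point where $f$ has a second order expansion. The left-hand side of \eqref{HH} equals $\frac{h^2}6f''(\lambda_1)+o(h^2)$. The integral on the right equals $\frac h6f'(\lambda_1)+o(h)$. We divide by $h^2/6$ and let $h\downarrow0$. This gives
\[f''(\lambda_1)\geq-\ric(\gamma'(\lambda_1),\gamma'(\lambda_1))+\frac{\kappa_N}6f'(\lambda_1)^2.\]
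Since $\kappa_N/6=1/(N-d)$, inequality \eqref{BE} holds almost everywhere near $\lambda_0$. Together with semiconvexity this proves (i).
\end{proof}

\subsection{Null displacement convexity}
The next proposition completes the proof of Theorem \ref{main1}. The argument is that of \cite[Section 3]{Ket}, adapted to a continuous weight.

\begin{proposition}
In Theorem \ref{main1}, {\rm(i)} and {\rm(ii)} are equivalent.
\end{proposition}

\begin{proof}
{\bf 1.} Let $\cH,S,K$ be as in Section \ref{sec:null}. Along $\gamma(s)=T_s(x)$ let $f=V\circ\gamma$, let $y_x(s)$ be the Jacobian of $T_s$ at $x$, and let $z_x=e^{-f}y_x$. Then $y_x=\det A$ for a solution of the Jacobi equation with $A(0)=\id$. The matrix $U=A'A^{-1}$ is the null Weingarten map of $\cH$, so it is symmetric. A change of variables gives
\[-S_N(\mu_s|\m_\cH)=\int\rho_0(x)^{-\frac1N}\Big(\frac{z_x(s)}{z_x(0)}\Big)^{\frac1N}d\mu_0(x).\]
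So (ii) holds if all the functions $z_x^{1/N}$ are concave.

Conversely, assume (ii). Take for $\mu_0$ the normalized restrictions of $\m_\cH$ to balls that shrink to $x$. By continuity, $z_x^{1/N}$ lies above its chord on $[0,1]$. The same argument, starting from $T_{s_0}(S)$, applies to every subinterval $[s_0,s_1]$. Thus (ii) is equivalent to the concavity of all $z_x^{1/N}$.

If $z_x^{1/N}$ is concave, then $f=\log y_x-\log z_x$ is the sum of a $C^2$ function and a convex function. If $f$ is locally semiconvex, then $z_x^{1/N}$ is locally semiconcave. At each point where $f$ has a second order expansion, \eqref{ray} gives
\begin{equation}\label{second}
-N\frac{(z_x^{1/N})''}{z_x^{1/N}}=f''+\ric(\gamma',\gamma')+\tr U^2-\frac{(\theta-f')^2}N.
\end{equation}

{\bf 2.} Assume (i). We have $\tr U^2\geq\theta^2/d$ and
\[\frac{\theta^2}d+\frac{(f')^2}{N-d}\geq\frac{(\theta-f')^2}N.\]
So \eqref{second} is nonnegative almost everywhere, and the semiconcave function $z_x^{1/N}$ is concave.

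{\bf 3.} Assume (ii). Let $\gamma$ be a future-directed null geodesic, $\lambda_0$ a parameter and $\beta\in\R$. By prescribing its $2$-jet, we find a smooth spacelike $d$-dimensional submanifold through $\gamma(\lambda_0)$ that has $\gamma'(\lambda_0)$ as a null normal and has null Weingarten map $\beta\id$ at this point. Near this point the corresponding normal null geodesics sweep out a null hypersurface. It is $C^1$ and has a $C^1$ normal field, so it is $C^2$. Its slices of constant affine parameter are spacelike, and Step 1 applies on an interval about $\lambda_0$. In particular $f=V\circ\gamma$ is locally semiconvex.

If $f$ has a second order expansion at $\lambda_0$, choose $\beta=-f'(\lambda_0)/(N-d)$. At $\lambda_0$ we then have
\[\tr U^2-\frac{(\theta-f')^2}N=d\beta^2-N\beta^2=-\frac{(f')^2}{N-d}.\]
Since \eqref{second} is nonnegative, \eqref{BE} holds at $\lambda_0$.
\end{proof}

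\section{Applications}

\subsection{Uniform limits of $C^2$ metrics}

\begin{proof}[Proof of Corollary \ref{main3}]
By Theorem \ref{main1}, every $(M,g_k,e^{-V_k})$ satisfies $\mathsf{LC}(N)$. By Theorem \ref{main2}, so does the limit. By Theorem \ref{main1} again, the limit satisfies (i) and (ii). The last statement is the case $V_k=V=0$.
\end{proof}

Thus a violation of the null energy condition cannot be removed by a perturbation of small amplitude, however large its derivatives are.

\begin{corollary}
Let $g\in C^2$ and assume $\ric(v,v)<0$ for a null vector $v\in T_pM$. Let $O$ be a relatively compact open neighbourhood of $p$, and measure tensors with a fixed Riemannian metric. Then there is $\varepsilon>0$ such that every $C^2$ Lorentzian metric $g'$ on $O$ with $\sup_O|g'-g|<\varepsilon$ violates the null energy condition somewhere in $O$.
\end{corollary}

\begin{proof}
Otherwise $g|_O$ is a uniform limit of $C^2$ metrics that satisfy the null energy condition. Those close to $g$ inherit its time orientation. This contradicts Corollary \ref{main3} on the component of $O$ that contains $p$.
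\end{proof}

\begin{example}\label{ex}
The hypotheses of Corollary \ref{main3} imply neither a $C^1$ bound nor a uniform timelike Ricci bound. For $k\geq2$ consider the smooth metrics on $\R\times\R^3$ given by
\[g_k=-F_k\,dt^2+F_k^{-1}dr^2+r^2g_{\Sp^2},\qquad F_k(r)=1-\frac{k^{3/2}r^2}{1+k^2r^2}.\]
Since $|F_k-1|\leq k^{-1/2}$, they converge uniformly to the Minkowski metric. The Ricci endomorphism has the eigenvalue $-F_k''/2-F_k'/r$ on the $(t,r)$-plane and the eigenvalue $(1-F_k-rF_k')/r^2$ on the spheres. For a null vector $v$ with spherical part $v^\top$ this gives
\[\ric(v,v)=\Big(\frac{F_k''}2+\frac{1-F_k}{r^2}\Big)|v^\top|^2=k^{3/2}\,\frac{5k^2r^2+k^4r^4}{(1+k^2r^2)^3}\,|v^\top|^2\geq0.\]
On the other hand $F_k'(1/k)=-\frac12k^{1/2}$, and $\ric(\partial_t,\partial_t)=-3k^{3/2}$ at $r=0$.
\end{example}

\subsection{The distributional null energy condition}
By Theorems \ref{main1} and \ref{main2}, the light-cone inequality holds for every continuous metric that is a locally uniform limit of $C^2$ metrics satisfying the null energy condition. It also follows from the distributional null energy condition that Graf \cite[Section 5]{Graf} introduced for $C^1$ metrics.

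We only use the following consequence of her condition \cite[Lemmas 4.2 and 5.5]{Graf}. There are smooth metrics $g_k\to g$ in $C^1_{loc}$ such that, for every compact set $\mathcal K\subset TM\setminus0$ and every $\varepsilon>0$, we have $\ric_{g_k}(v,v)>-\varepsilon$ for all large $k$ and all $g_k$-null vectors $v\in\mathcal K$.

\begin{corollary}
A $C^1$ space-time that satisfies the distributional null energy condition satisfies the light-cone inequality with $V=0$. A $C^2$ metric that is a locally uniform limit of such metrics satisfies the null energy condition.
\end{corollary}

\begin{proof}
Fix a test configuration for the $C^1$ metric $g$, and let $g_k$ be as above. The constant in \eqref{speed} is uniform in $k$. For a $g_k$-geodesic $\tilde\gamma_v$ that starts at $q\in D$ we have $\int_0^1dt(\tilde\gamma_v')\,ds=1-t(q)$. So the velocities of all these geodesics lie in one compact subset of $TM\setminus0$. By \eqref{vv}, $\cJ(\tilde\gamma_v)\leq1+o(1)$ as $k\to\infty$, uniformly in $q\in D$ and $v\in G_q$.

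The proof of Theorem \ref{forward} now gives \eqref{LC} for $g_k$ with an extra factor $1+o(1)$ on the right-hand side. We pass to the limit as in the proof of Theorem \ref{main2}. The second statement follows from Theorems \ref{main2} and \ref{main1}.
\end{proof}

\begin{remark}
For metrics that are only continuous, we have not compared $\mathsf{LC}(N)$ with the synthetic conditions of \cite{McC,CMM2}, and we do not claim that it implies a singularity theorem.
\end{remark}

\end{document}
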